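\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\begin{center}
{\bf A Short Proof of the Berry--Esseen Theorem for Character Ratios}
\end{center}

\begin{center}
{\bf Running head: Berry--Esseen Theorem for Character Ratios}
\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

{\bf Abstract}: Fulman showed that the error in Kerov's central limit
theorem for character ratios on transpositions is at most $40.1n^{-1/4}$.
We give a short, self-contained proof of the stronger bound $4.4n^{-1/2}$
by carrying out Stein's method in the group algebra of the symmetric group.
The only combinatorial step is to find the cycle type of a product of at
most three transpositions which move the symbol $n$. No Markov chain, growth
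process, branching rule or tail estimate is used.

\begin{center}
2020 Mathematics Subject Classification: 05E10 (primary), 60C05, 60F05
(secondary)
\end{center}

\begin{center}
Key words and phrases: character ratio, Plancherel measure, Stein's method,
group algebra.
\end{center}

\section{Introduction}

Stein's method \cite{St} compares a random variable $W$ with a standard
normal by estimating $E[f'(W)-Wf(W)]$ for a suitable function $f$. Most of
the labor usually goes into two tasks: building a second random variable
close to $W$, and showing that the two are rarely far apart. We treat a well
studied example in which the first task is linear algebra and the second can
be skipped.

The example comes from the symmetric group $S_n$. For a partition $\lambda$
of $n$, let $\chi^{\lambda}$ be the corresponding irreducible character and
$\dim(\lambda)$ its degree. Plancherel measure gives $\lambda$ the
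probability $\dim(\lambda)^2/n!$. With $\lambda$ so distributed, put
\begin{equation} \label{defW}
W=\frac{n-1}{\sqrt{2}}\,\frac{\chi^{\lambda}(12)}{\dim(\lambda)}.
\end{equation}
Up to scaling, $W$ is a uniformly chosen eigenvalue of the random
transposition walk \cite{DS}. Kerov \cite{K} found that $W$ is
asymptotically standard normal; proofs by the method of moments are in
\cite{H} and \cite{IO}. The first error term was obtained by Fulman. Below,
$\Phi$ is the standard normal distribution function.

\begin{theorem} \label{fulman} {\rm (\cite{F1})} If $n \geq 2$ and $x_0$ is
real, then
\[ |P(W \leq x_0)-\Phi(x_0)| \leq 40.1\,n^{-1/4}. \]
\end{theorem}

The proof in \cite{F1} builds an exchangeable pair from a Markov chain on
partitions and analyzes it by inducing and restricting characters. It bounds
the step size using Frobenius' character formula and a tail estimate for
longest increasing subsequences.

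Several other proofs have followed. Martingales give the rate $n^{-s}$ for
each $s<1/2$ \cite{F2}. Shao and Su \cite{SS} refined the exchangeable pair
argument and obtained $761n^{-1/2}$. An inductive proof of the rate
$n^{-1/2}$ is in \cite{F3}; it uses Kerov's growth process, moment formulas
of Kerov and Lassalle, and the tail estimate just mentioned. From the same
process and formulas, Fulman and Goldstein \cite{FG} constructed a zero bias
coupling and proved a Wasserstein bound of order $n^{-1/2}$, which yields the
rate $n^{-1/4}$ for distribution functions. Chen, Rai\v{c} and Th\`anh
\cite{CRT} combined zero biasing with a truncation argument to reach
$8.2n^{-1/2}$. (In \cite{F3}, \cite{FG} and \cite{CRT}, $W$ is rescaled to
have variance exactly one, and Jack measure is treated as well.)

Our purpose is to give a simpler proof of Theorem \ref{fulman}. The argument
yields the following bound, which is smaller for every $n$.

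\begin{theorem} \label{main} If $n \geq 2$ and $x_0$ is real, then
\[ |P(W \leq x_0)-\Phi(x_0)| \leq 4.4\,n^{-1/2}. \]
\end{theorem}

From representation theory we use only Schur's lemma and the decomposition
of the regular representation \cite[Chapter 1]{Sa}. From Stein's method we
use only the next lemma. It is standard (see \cite[Chapter 2]{CGS}), but we
include its proof. Here $I(\cdot)$ denotes an indicator.

\begin{lemma} \label{stein} For each real $x_0$ there is a continuous,
piecewise continuously differentiable function $f$ such that, for all real
$w$,
\begin{equation} \label{steineq}
f'(w)-wf(w)=I(w \leq x_0)-\Phi(x_0),
\end{equation}
where $f'(x_0)$ means the left derivative. Moreover $f'=h_1-h_2$ for two
nondecreasing functions $h_1,h_2$ with values in $[0,1]$.
\end{lemma}

Let us describe the idea and its sources. We compare the sum of all
transpositions in $S_n$ with the corresponding sum in $S_{n-1}$. Their
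difference has a random eigenvalue $X$, whose size is about $\sqrt{n}$.
Viewing elements of the group algebra as random variables in this way is
familiar from \cite{B} and \cite{H}. The identity from which we start is also
the starting point of \cite{F3}, the closest earlier proof. From Shao and
Zhang \cite{SZ}, who worked with exchangeable pairs, we take the idea of
using the monotonicity in Lemma \ref{stein} to bound the remainder by a
signed third moment. What we add is the observation that all of the required
moments can be bounded from the sizes of three conjugacy classes. In
particular $E[X^3h(W)]=O(n)$ uniformly over $|h| \leq 1$, although $E|X|^3$
is at least $(n-1)^{3/2}$. This cancellation takes the place of the fourth
moment formulas, tail estimates and induction in the earlier proofs.

The paper has three further sections. Section \ref{pair} defines the random
variables and derives the basic identity. Section \ref{classes} contains the
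moment bounds, and Section \ref{finish} proves Lemma \ref{stein} and Theorem
\ref{main}. We assume throughout that $n \geq 4$, since otherwise the bound
in Theorem \ref{main} exceeds $1$.

\section{The group algebra and a pair of random variables} \label{pair}

Let the group algebra $\mathbb{R}[S_n]$ act on itself by left multiplication,
so that its elements become $n! \times n!$ matrices in the basis of
permutations. Write $\tr(a)$ for the trace of $a$ divided by $n!$. A
permutation other than the identity has trace zero, so $\tr(a)$ is the
coefficient of the identity in $a$. Regard $S_{n-1}$ as the subgroup fixing
$n$, and define
\[ T=\frac{\sqrt{2}}{n}\sum_{i<j \leq n}(i\,j), \qquad
T'=\frac{\sqrt{2}}{n}\sum_{i<j<n}(i\,j), \qquad
R=\sum_{i<n}(i\,n). \]

Transpositions act by symmetric matrices, $T$ is central, and
$T-T'=\frac{\sqrt{2}}{n}R$. Hence $T,T',R$ are commuting symmetric matrices
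and have a common basis of eigenvectors. Choose one of these $n!$ vectors
uniformly at random, and let $W,W',X$ be the corresponding eigenvalues of
$T,T',R$. Then
\begin{equation} \label{diff}
W-W'=\frac{\sqrt{2}}{n}X.
\end{equation}

This $W$ has the same distribution as \eqref{defW}. Indeed, by Schur's lemma
$T$ acts as a scalar on the irreducible representation indexed by $\lambda$.
Taking traces shows that the scalar is
$\frac{\sqrt{2}}{n}\binom{n}{2}\chi^{\lambda}(12)/\dim(\lambda)$, which is
\eqref{defW}. The regular representation contains $\dim(\lambda)$ copies of
this representation, so $\lambda$ accounts for $\dim(\lambda)^2$ of the $n!$
eigenvalues.

For any function $h:\mathbb{R} \to \mathbb{R}$, let $h(T)$ and $h(T')$ mean
$p(T)$ and $p(T')$, where $p$ is a polynomial agreeing with $h$ at the
eigenvalues of $T$ and $T'$. Thus $h(T)$ is central, and $h(T')$ lies in
$\mathbb{R}[S_{n-1}]$. Computing traces in the common eigenbasis turns
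expectations into coefficients of the identity. For example,
\[ E[X^kh(W)]=\tr(R^kh(T)), \qquad E[X^kh(W')]=\tr(R^kh(T')). \]
Note also that
\begin{equation} \label{outside}
\tr(g\,h(T'))=0 \quad \mbox{if the permutation $g$ moves $n$,}
\end{equation}
because $g^{-1}$ does not occur in $h(T')$.

\begin{prop} \label{identity} For every function $h$, one has
$E[Xh(W')]=0$ and
\[ E[Wh(W)]=\frac{1}{\sqrt{2}}\,E[X(h(W)-h(W'))]. \]
\end{prop}

\begin{proof} The first assertion follows from \eqref{outside}. Since $h(T)$
is central, all transpositions have the same coefficient $z$ in $h(T)$.
Therefore $E[Xh(W)]=(n-1)z$, while
$E[Wh(W)]=\frac{\sqrt{2}}{n}\binom{n}{2}z=\frac{n-1}{\sqrt{2}}z$.
\end{proof}

{\bf Remark:} $R$ is a Jucys--Murphy element \cite{Ju}, \cite{Mu}, and $X$
is distributed as the content of the last box added in Kerov's growth
process. In that language Proposition \ref{identity} appears in \cite{F2} and
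\cite[Section 2]{F3}. We do not need this interpretation.

\section{Class functions of the symmetric group} \label{classes}

This section proves the moment bounds. They all come from Lemma \ref{size},
which is a form of the column orthogonality of characters. For
$a \in \mathbb{R}[S_n]$ and a conjugacy class $C$, let $m_C(a)$ be the sum of
the coefficients in $a$ of the elements of $C$.

\begin{lemma} \label{size} If $|h| \leq 1$, then
\[ \left[\tr(a\,h(T))\right]^2 \leq \sum_C \frac{m_C(a)^2}{|C|}. \]
\end{lemma}

\begin{proof} Let $z_C$ be the common coefficient of the elements of $C$ in
the central element $h(T)$. Every permutation is conjugate to its inverse, so
\[ \tr(a\,h(T))=\sum_C m_C(a)z_C, \qquad
\sum_C |C|z_C^2=\tr(h(T)^2)=E[h(W)^2] \leq 1. \]
Now apply the Cauchy--Schwarz inequality. \end{proof}

\begin{lemma} \label{moments} Suppose that $|h| \leq 1$. Then
\begin{enumerate}
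\item $|E[Xh(W)]| \leq \sqrt{2}$.
\item $|E[(X^2-n)h(W)]| \leq \sqrt{3n}$.
\item $|E[X^3h(W)]| \leq \sqrt{22}\,n$.
\item $E[X^3h(W')] \geq 0$ if $h$ is nondecreasing.
\end{enumerate}
\end{lemma}

\begin{proof} For the first three parts we apply Lemma \ref{size} to $R$,
$R^2-n$ and $R^3$. Recall that for $k \geq 2$ the number of $k$-cycles is
$n(n-1)\cdots(n-k+1)/k$.

The element $R$ is a sum of $n-1$ transpositions, so the sum in Lemma
\ref{size} is $2(n-1)/n \leq 2$. This proves part 1.

The product $(i\,n)(j\,n)$ is the identity if $i=j$ and a $3$-cycle
otherwise. Thus $R^2-n$ consists of $(n-1)(n-2)$ three-cycles, together with
the identity with coefficient $-1$. The sum in Lemma \ref{size} is
$3(n-1)(n-2)/n+1 \leq 3n$, which proves part 2.

The product $(i\,n)(j\,n)(k\,n)$ is a $4$-cycle moving $n$ if $i,j,k$ are
distinct. It is a transposition moving $n$ if $i=j$ or $j=k$, and it is
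$(i\,j)$ if $i=k \neq j$. So of the $(n-1)^3$ terms of $R^3$, exactly
$(n-1)(n-2)(n-3)$ are $4$-cycles, and the other $(n-1)(3n-5)$ are
transpositions. The sum in Lemma \ref{size} is
\[ \frac{4(n-1)(n-2)(n-3)}{n}+\frac{2(n-1)(3n-5)^2}{n} \leq 4n^2+18n^2, \]
which proves part 3.

Finally, the terms of $R^3$ which fix $n$ are those with $i=k \neq j$, and
they add up to $2\sum_{i<j<n}(i\,j)=\sqrt{2}\,nT'$. By \eqref{outside},
\[ E[X^3h(W')]=\sqrt{2}\,n\,E[W'h(W')]. \]
If $h$ is nondecreasing then $W'h(W') \geq W'h(0)$. Since $E(W')=\tr(T')=0$,
part 4 follows. \end{proof}

\section{Stein's method and the error term in Kerov's theorem} \label{finish}

We first supply the proof of the lemma on Stein's equation.

\begin{proof}[Proof of Lemma \ref{stein}] Let
\[ M(w)=\sqrt{2\pi}\,e^{w^2/2}\Phi(w)=\int_0^{\infty}e^{wu-u^2/2}\,du. \]
The first formula gives $M'(w)=wM(w)+1$, and the second shows that $M'$ is
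positive and increasing. Define
\[ f(w)=\begin{cases} \Phi(-x_0)M(w) & \mbox{if } w \leq x_0,\\
\Phi(x_0)M(-w) & \mbox{if } w \geq x_0. \end{cases} \]
The two expressions agree at $x_0$, and differentiating gives
\eqref{steineq}. Also $f'$ is positive and increasing on $(-\infty,x_0]$, and
negative and increasing on $(x_0,\infty)$.

Put $h_2(w)=I(w>x_0)$ and $h_1=f'+h_2$. By \eqref{steineq},
$h_1(w)=wf(w)+1-\Phi(x_0)$ is continuous, so it is increasing on the whole
line. It is positive to the left of $x_0$ and less than $1$ to the right of
$x_0$, so its values lie in $[0,1]$. \end{proof}

The next proposition will control the remainder term.

\begin{prop} \label{remainder} If $H$ is nondecreasing and $|H| \leq 1$, then
\[ E\left[X^2|H(W)-H(W')|\right] \leq 44^{1/4}\sqrt{n}. \]
\end{prop}

\begin{proof} Let $D=H(W)-H(W')$. By \eqref{diff}, $XD$ and $X^3D$ are
nonnegative, and $X^2|D|$ is their geometric mean. Proposition \ref{identity}
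and part 1 of Lemma \ref{moments} give $E(XD) \leq \sqrt{2}$. Parts 3 and 4
of Lemma \ref{moments} give $E(X^3D) \leq \sqrt{22}\,n$. By the
Cauchy--Schwarz inequality,
\[ E(X^2|D|) \leq \sqrt{E(XD)\,E(X^3D)} \leq 44^{1/4}\sqrt{n}. \qedhere \]
\end{proof}

We can now prove Theorem \ref{main}, and with it Theorem \ref{fulman}.

\begin{proof}[Proof of Theorem \ref{main}] Take $f,h_1,h_2$ from Lemma
\ref{stein}. Then $|f'| \leq 1$, and the function $H=h_1+h_2-1$ is
nondecreasing with $|H| \leq 1$. For $0 \leq u \leq 1$ let
$W_u=W'+u(W-W')$. Since $W_u$ lies between $W'$ and $W$, and $h_1,h_2$ are
nondecreasing,
\begin{equation} \label{between}
|f'(W)-f'(W_u)| \leq |H(W)-H(W')|.
\end{equation}
By Proposition \ref{identity} and \eqref{diff},
\[ E[Wf(W)]=\frac{1}{\sqrt{2}}\,E[X(f(W)-f(W'))]
=\frac{1}{n}\,E\left[X^2\int_0^1 f'(W_u)\,du\right]. \]
Hence \eqref{steineq} gives
\begin{align*}
& P(W \leq x_0)-\Phi(x_0) = E[f'(W)-Wf(W)]\\
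& \qquad = \frac{1}{n}\,E[(n-X^2)f'(W)]
+\frac{1}{n}\,E\left[X^2\int_0^1 \left(f'(W)-f'(W_u)\right)du\right].
\end{align*}
In absolute value, the first term is at most $\sqrt{3}\,n^{-1/2}$ by part 2
of Lemma \ref{moments}. The second is at most $44^{1/4}n^{-1/2}$ by
\eqref{between} and Proposition \ref{remainder}. Since
$\sqrt{3}+44^{1/4}<1.74+2.58<4.4$, the theorem follows. \end{proof}

\end{document}
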